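\documentclass{amsproc}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\Qbar{\overline{\mathbb Q}}
\def\Eb{\overline{E}}
\def\fp{\mathfrak p}
\def\fl{\mathfrak l}
\def\fb{\mathfrak b}
\def\fL{\mathfrak L}
\def\cS{\mathcal S}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\Ford{\mathcal F^{\mathrm{ord}}_{E_1,E_2}}
\def\Nr{\operatorname{N}}
\def\Gal{\operatorname{Gal}}
\def\Hom{\operatorname{Hom}}
\def\rec{\operatorname{rec}}
\def\eps{\varepsilon}

\begin{document}

\title{Infinitely many ordinary primes at which two elliptic curves share a Frobenius field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E_1$ and $E_2$ be elliptic curves over $\Q$ that have no complex multiplication and are not potentially isogenous. Charles proved that their Frobenius fields agree at infinitely many primes. Almost all of these primes should be ordinary, but his theorem allows all of them to be supersingular. We prove that if $a_p(E_1)=\pm a_p(E_2)$ at one ordinary prime $p$, then the same holds at infinitely many ordinary primes. The number of such primes up to $x$ exceeds (i) $(\log x)^{1-\eps}$ for arbitrarily large $x$, and (ii) $(\log\log x)^{2-\eps}$ for all large $x$. For every $E_1$, the hypothesis holds for almost all $E_2$. We also give results over number fields. The proofs are unconditional. They rest on a reciprocity law for the Frobenius eigenvalues at the prime divisors of values of modular polynomials, in which supersingular primes do not appear.
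\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Let $K\subset\Qbar\subset\C$ be a number field. For a finite prime $\fp$ of $K$, write $\Nr(\fp)$, $\F_\fp$, $K_\fp$, and $v_\fp$ for its norm, residue field, completion, and normalized valuation. Let $E_1$ and $E_2$ be elliptic curves over $K$, with $j$-invariants $j_1$ and $j_2$. At a prime $\fp$ of good reduction, $E_i$ has a \emph{Frobenius trace} $a_\fp(E_i)$ and a \emph{Frobenius field}, the splitting field of $X^2-a_\fp(E_i)X+\Nr(\fp)$. Unless stated otherwise, the two curves have no complex multiplication and are not \emph{potentially isogenous}, that is, not isogenous over $\Qbar$.

Let $\mathcal F_{E_1,E_2}(x)$ count the primes of good reduction and of norm at most $x$ at which the two Frobenius fields are equal. Kulkarni, Patankar, and Rajan \cite{KuPaRa16} showed that these primes have density zero. Following work of Serre and of Baier and Patankar \cite{BaPa18}, Cojocaru, Hinz, and Wang \cite[Theorem 1]{CoHiWa24} proved the bounds
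\[
\mathcal F_{E_1,E_2}(x)\ll \frac{x(\log\log x)^{1/9}}{(\log x)^{19/18}}
\qquad\text{and, under GRH,}\qquad
\mathcal F_{E_1,E_2}(x)\ll \frac{x^{6/7}}{(\log x)^{5/7}}.
\]
Heuristics in the style of Lang and Trotter \cite{LaTr76} suggest the order of magnitude $x^{1/2}/\log x$.

In the other direction, Charles \cite[Theorem 1.1]{Ch18} proved that the reductions of $E_1$ and $E_2$ are geometrically isogenous at infinitely many primes. David, Fu, and Wang \cite[Theorem 1.1]{DaFuWa26} recently showed that there are $\gg(\log\log x)^{1/2-\eps}$ such primes of norm at most $x$. These primes are of two kinds: either both reductions are supersingular, or both are ordinary and the Frobenius fields are equal. Over $\Q$, the first kind should contribute only about $\log\log x$ primes (see \cite{FoMu95}), so the whole conjectured main term comes from the second kind. However, the results of \cite{Ch18} and \cite{DaFuWa26} do not separate the two kinds. A similar alternative appears in Wang's work \cite{Wa26} on prescribed Frobenius fields. We know of no pair over $\Q$ for which the primes of the second kind have been shown to be infinite in number.

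The goal of this paper is to produce ordinary primes. Set
\begin{gather*}
\cS:=\{\fp:\ E_1,E_2\text{ have good ordinary reduction at }\fp,\ a_\fp(E_1)=\pm a_\fp(E_2)\},\\
\Ford(x):=\#\{\fp\in\cS:\Nr(\fp)\le x\}\le \mathcal F_{E_1,E_2}(x).
\end{gather*}

\begin{theorem}\label{T1}
Let $E_1$ and $E_2$ be elliptic curves over $\Q$ that have no complex multiplication and are not potentially isogenous. If $\cS$ is non-empty, then it is infinite. More precisely, the following statements then hold for every $\eps>0$.
\begin{enumerate}
\item[(i)] There are arbitrarily large $x$ with $\Ford(x)>(\log x)^{1-\eps}$.
\item[(ii)] For all sufficiently large $x$, we have $\Ford(x)>(\log\log x)^{2-\eps}$.
\end{enumerate}
\end{theorem}

For example, the theorem applies whenever both curves have good ordinary reduction at $2$, since then $a_2(E_i)=\pm1$. It also applies to $X_0(11)$ and $X_0(14)$, whose traces at $13$ are $4$ and $-4$. In Section \ref{S5} we deduce that, for every $E_1$, the bounds (i) and (ii) hold for almost all $E_2$.

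\begin{remark}
We expect $\cS$ to be non-empty for every pair, but we do not prove this. For a given pair, the hypothesis is verified by exhibiting one prime. The method does not control the sign in $a_p(E_1)=\pm a_p(E_2)$.
\end{remark}

We turn to number fields. Let $\Phi_n$ be the classical modular polynomial, with $\Phi_1=X-Y$, and put $F_n:=\prod_{d^2\mid n}\Phi_{n/d^2}\in\Z[X,Y]$. In characteristic zero,
\[
F_n(X,j(E))=\prod_{D\subset E,\ |D|=n}\bigl(X-j(E/D)\bigr).
\]
In each variable, $F_n$ has degree $\sigma(n):=\sum_{d\mid n}d$ and leading coefficient $\pm1$. For $M\ge1$ and $\varphi\in\Gal(\Qbar/\Q)$, set
\[
\rho:=\prod_{\fp:\ v_\fp(j_1)<0,\ v_\fp(j_2)<0}\Nr(\fp)^{v_\fp(j_1)-v_\fp(j_2)},
\qquad
P_M(\varphi):=\prod_{\tau:K\hookrightarrow\Qbar}F_M(\varphi\tau j_1,\tau j_2).
\]

\begin{theorem}\label{T2}
Let $E_1$ and $E_2$ be elliptic curves without complex multiplication over a number field $K$, such that no Galois conjugate of $E_1$ is isogenous to $E_2$ over $\Qbar$. Then statements {\rm(i)} and {\rm(ii)} of Theorem \ref{T1} hold under any one of the following conditions.
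\begin{enumerate}
\item[(a)] There is a prime $\fp\in\cS$ with $K_\fp=\Q_p$ and with Frobenius field $k$, such that at every other prime above $p$ the curves have good reduction and their Frobenius fields are not both $k$.
\item[(b)] $\rho\ne1$.
\item[(c)] $|P_M(\varphi)|\ne|P_M(\varphi^{-1})|$ for some $M$ and $\varphi$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{T1} is case (a) with $K=\Q$. Conditions (b) and (c) need no initial prime in $\cS$. Suppose, for instance, that $K$ is totally real and that its Galois closure has an automorphism $\varphi$ with $\varphi^2\neq1$. By unique factorization, $P_1(\varphi)^2-P_1(\varphi^{-1})^2$ is a non-zero polynomial in the independent linear forms $\tau j_1,\tau j_2$. Hence (c) holds for all $(j_1,j_2)$ outside a hypersurface in the $\Q$-vector space $K^2$.
\end{remark}

The proof of Theorem \ref{T2} is based on a reciprocity law, which we now formulate. Fix $M\ge1$. Let $\ell$ be a rational prime, let $\fL$ be a prime of $\Qbar$ above $\ell$, and let $\varphi\in\Gal(\Qbar/\Q)$ be a Frobenius element at $\fL$. For a line $C\subset E_1[\ell]$, put
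\[
\beta(C):=F_M(j(E_1/C),j_2)\ne0.
\]
Let $\fp$ be a prime at which $E_1$ has potentially good ordinary reduction. Fix a totally ramified extension of $K_\fp$ over which the reduction is good \cite[\S2]{SeTa68}, and an eigenvalue $\pi_\fp\in\C$ of the Frobenius endomorphism of this reduction. Suppose that $\fp\nmid\ell$ and that $\pi_\fp,\overline{\pi}_\fp$ reduce modulo $\fL$ to distinct elements of $\F_\ell$. The corresponding eigenlines $C_+,C_-\subset E_1[\ell]$ are then defined over $K_\fp$ (see Section \ref{S3}), and we set
\[
m_\fp(\ell):=v_\fp(\beta(C_+))-v_\fp(\beta(C_-))\in\Z.
\]
In all other cases we set $m_\fp(\ell):=0$. For given $\ell$, only finitely many $m_\fp(\ell)$ are non-zero, and the choice of $\fL$ affects only their signs.

\begin{theorem}\label{T3}
Assume that no Galois conjugate of $E_1$ is isogenous to $E_2$ over $\Qbar$, and fix $M\geq1$. For every sufficiently large prime $\ell$ and every $\fL\mid\ell$, the algebraic number
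\[
\gamma_\ell:=\Biggl(\rho^{\sigma(M)}\,\frac{P_M(\varphi^{-1})}{P_M(\varphi)}\,
\prod_{\fp:\ m_\fp(\ell)\neq0}\Bigl(\frac{\pi_\fp}{\overline{\pi}_\fp}\Bigr)^{m_\fp(\ell)}\Biggr)^{12}
\]
satisfies $\gamma_\ell\equiv1\pmod{\fL}$.
\end{theorem}

With finitely many exceptions, the primes in this product belong to $\cS$. If $\cS$ were very sparse, then $\gamma_\ell$ would take the same value for many $\ell$, and the congruences would force that value to be $1$. We rule this out under each of the conditions (a), (b), and (c). In case (a), the reason is that the Serre--Tate parameters of $E_1$ and $E_2$ at $\fp$ determine an irrational $p$-adic line, which makes $|m_\fp(\ell)|$ unbounded.

\begin{remark}
Producing exceptional primes from a reciprocity law is an idea of Elkies \cite{El87}, who found supersingular primes by quadratic reciprocity. Functions with divisors on non-CM Hecke orbits are used to find supersingular primes in \cite{Pre26}. Our local analysis of isogeny characters follows Serre \cite{Se72} and Mazur \cite{Ma78}. The triviality of our character at supersingular primes is related to the splitting of supersingular points in modular towers, studied by Ihara \cite{Ih75}. The description of valuations by lattices of homomorphisms comes from Gross and Zagier \cite{GrZa85}. It was applied to pairs of curves in \cite{Ch18}, and was combined with height bounds and estimates for binary forms in \cite{DaFuWa26}.
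\end{remark}

\medskip
\noindent{\bf Notation}

\noindent$\bullet$ We write $\widetilde K$ for the Galois closure of $K/\Q$. The number $P_M(\varphi)$ lies in $\widetilde K$ and depends only on the restriction of $\varphi$ to $\widetilde K$.

\noindent$\bullet$ A bar over an elliptic curve denotes its reduction, taken over an algebraic closure of the residue field.

\noindent$\bullet$ We write $h$ for the absolute logarithmic Weil height. Densities are natural densities in the set of rational primes.

\noindent$\bullet$ We take $0<\eps<1$. Implied constants may depend on $E_1$, $E_2$, $K$, $M$, and $\eps$, but not on varying primes $\fp$ and $\ell$.

\section{From modular polynomials to binary quadratic forms}\label{S2}

In this section we fix $M$, locate the primes $\fp$ with $m_\fp(\ell)\neq0$, and bound how often each of them occurs. We begin with a uniform estimate for primes represented by a form.

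\begin{lemma}\label{Lforms}
Let $f$ be a positive definite integral quadratic form of rank $1$ or $2$, with least non-zero value $a$. For $Y\ge2$, the number of primes $\ell\le Y$ represented by $f$ is $\ll_\eps a^{-1+\eps}\,Y/\log Y$.
\end{lemma}

\begin{proof}
We may assume that $a\le Y$, so that the claimed bound is $\gg_\eps1$. A form which has rank $1$ or is imprimitive represents at most one prime. So let $f=au^2+buw+cw^2$ be primitive and reduced, of discriminant $-\Delta$. Then $3a^2\le\Delta\le4ac$.

Suppose that $Y\ge\Delta^3$. By \cite[Corollary 1.2]{Za18}, the number of primes is $\ll Y/(H\log Y)$, where $H$ is the class number of discriminant $-\Delta$. Siegel's theorem gives $H\gg\Delta^{(1-\eps)/2}\ge a^{1-\eps}$.

Suppose that $Y<\Delta^3$. We have $f\ge(au^2+cw^2)/2$. If $c>2Y$, then at most one prime $\ell\le Y$ is represented. Otherwise the number of $(u,w)$ with $f(u,w)\le Y$ is $\ll Y/\sqrt{ac}\ll Y/\sqrt\Delta$. This suffices because $\log Y\ll\Delta^{\eps/2}$.
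\end{proof}

Let $\fp$ be a prime at which $j_1$ and $j_2$ are integral. Choose a finite extension of the completed maximal unramified extension of $K_\fp$ over which both curves have good reduction and all subgroups $D\subset E_2$ of order $M$ are defined. Let $R$ be its valuation ring, and let $v$ be the valuation extending $v_\fp$. We view $E_1$, $E_2$, $E_2/D$, and, when $\fp\nmid\ell$, also $E_1/C$, as elliptic curves over $R$. For real $t>0$, put $R_t:=R/\{r:v(r)\ge t\}$. We use three known facts about elliptic curves $A$ and $B$ over $R$.
\begin{enumerate}
\item[(F1)] Reduction embeds $\Hom_{R_t}(A,B)$ in $\Hom(\overline A,\overline B)$ and preserves degrees \cite[\S2.4]{KaMa85}.
\item[(F2)] If there is an isogeny $A\to B$ of degree $n$ over $R_t$, then $v(F_n(j(A),j(B)))\ge t$. Indeed, the moduli problem of isogenies of degree $n$ is flat over $\Z$ \cite[Theorem 6.8.1]{KaMa85}, and $F_n$ vanishes on it in characteristic zero.
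\item[(F3)] If $v(j(A)-j(B))\ge12t$, then $A\simeq B$ over $R_t$. Indeed, for a uniformizer $\varpi$ of $R$, \cite[Proposition 2.3]{GrZa85} states that
$\operatorname{ord}_\varpi(j(A)-j(B))=\frac12\sum_{n\ge1}\#\operatorname{Isom}_{R/\varpi^n}(A,B)$,
and each of these sets has at most $24$ elements.
\end{enumerate}
Since $\beta(C)=\prod_D(j(E_1/C)-j(E_2/D))$, it follows from (F3) that
\begin{equation}\label{eq-close}
v(\beta(C))\ge12\,\sigma(M)\,t\quad\Longrightarrow\quad E_1/C\simeq E_2/D\ \text{ over $R_t$, for some $D$.}
\end{equation}
By \cite{Co84}, the coefficients of $\Phi_n$ have logarithmic size $O(n^{1+\eps})$. Hence the non-zero number $F_n(j_1,j_2)$ has height $O(n^{1+\eps})$, and
\begin{equation}\label{eq-height}
\sum_\fp\max\{0,v_\fp(F_n(j_1,j_2))\}\log\Nr(\fp)\ll n^{1+\eps}.
\end{equation}

Let $\cS_M$ be the set of primes $\fp$ such that $m_\fp(\ell)\ne0$ for some $\ell\nmid M$. At such a prime, $j_1$ is integral by definition. So is $j_2$, since otherwise the valuation of $\beta(C)$ would not depend on $C$. Thus both $\beta(C_\pm)$ are integral, and one of them has valuation at least $|m_\fp(\ell)|$. By \eqref{eq-close}, the curves $\Eb_1$ and $\Eb_2$ are ordinary and are linked by an isogeny of degree $M\ell$. Let $d_\fp$ be the least degree of an isogeny $\Eb_1\to\Eb_2$.

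\begin{lemma}\label{Lsupport}
The following statements hold.
\begin{enumerate}
\item[(i)] For $\fp\in\cS_M$ we have $\log\Nr(\fp)\ll d_\fp^{1+\eps}$. Moreover, $\#\{\fp\in\cS_M:d_\fp\le z\}\ll z^{2+\eps}$.
\item[(ii)] The set $\cS_M\setminus\cS$ is finite.
\item[(iii)] Uniformly for $\fp\in\cS_M$, $\mu\ge1$, and $Y\ge2$,
\[
\#\{\ell\le Y:|m_\fp(\ell)|\ge\mu\}\ll\max\{d_\fp,\ \mu\log\Nr(\fp)\}^{-1+\eps}\,\frac{Y}{\log Y}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By (F2), $F_{d_\fp}(j_1,j_2)$ has positive valuation at $\fp$. Part (i) therefore follows from \eqref{eq-height}.

For part (ii), let $\fp\in\cS_M\setminus\cS$ be a prime of good reduction for both curves. Let $\pi_1,\pi_2$ be their Frobenius endomorphisms, and put $k=\Q(\pi_1)$ and $\Lambda=\Hom(\Eb_1,\Eb_2)$. The Frobenius automorphism of $\overline{\F}_\fp/\F_\fp$ acts on $\Lambda$ by $\phi\mapsto\pi_2\phi\pi_1^{-1}=\phi\zeta$, for a root of unity $\zeta\in k$. Since $\fp\notin\cS$, we have $\zeta\ne\pm1$. So $\Lambda$ is free of rank one over the principal ideal domain $\Z[\zeta]$, and $d_\fp$ divides the degree of every element of $\Lambda$.

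Choose $\ell\nmid M$ with $m_\fp(\ell)\ne0$. For some $C\in\{C_+,C_-\}$ there is an isogeny $\Eb_1/C\to\Eb_2$ of degree $M$, so $d_\fp\mid M\ell$. The eigenvalue of $\pi_1$ on $C$ is a simple root of the characteristic polynomial modulo $\ell$. It therefore has a lift $\lambda\in\Z$ such that $\ell$ exactly divides $\deg(\pi_1-\lambda)$. Then $\pi_1-\lambda$ induces an isogeny $\Eb_1/C\to\Eb_1$ of degree prime to $\ell$. Its dual, followed by $\Eb_1/C\to\Eb_2$, is an element of $\Lambda$ of degree prime to $\ell$. Hence $d_\fp\mid M$, and part (i) leaves finitely many $\fp$.

For part (iii), put $t=\mu/(12\sigma(M))$. By \eqref{eq-close}, each $\ell$ being counted is a value of the degree form on one of the $\sigma(M)$ lattices $\Hom_{R_t}(E_1,E_2/D)$. By (F1), these have rank at most $2$. Consider a non-zero one, and let $a$ be its least non-zero degree. Composing with the dual of $E_2\to E_2/D$, we obtain an isogeny $E_1\to E_2$ of degree $Ma$ over $R_t$. Thus $d_\fp\le Ma$, while (F2) and \eqref{eq-height} give $\mu\log\Nr(\fp)\ll a^{1+\eps}$. Now apply Lemma \ref{Lforms} and rename $\eps$.
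\end{proof}

\section{A reciprocity law for Frobenius eigenvalues}\label{S3}

In this section we prove Theorem \ref{T3}, by applying Artin reciprocity to the numbers $\beta(C)$.

\subsection{Preliminaries}

For a line $C\subset E_1[\ell]$, let $K(C)$ be its field of definition, so that $\beta(C)\in K(C)^\times$. Define
\[
\chi_C:\Gal(\Qbar/K(C))\longrightarrow\F_\ell^\times,\qquad
\chi_C(g):=\frac{\text{eigenvalue of $g$ on }C}{\text{eigenvalue of $g$ on }E_1[\ell]/C}.
\]
This character does not change when $E_1$ is replaced by a quadratic twist.

For a local field $L$, let $\rec_L$ be the reciprocity map, normalized to send uniformizers to arithmetic Frobenius elements. Let $\omega$ be the cyclotomic character modulo $\ell$. If $L$ has residue field of order $q$ prime to $\ell$, then $\omega(\rec_Lb)=q^{v_L(b)}$. If $L$ is a finite extension of $\Q_\ell$ and $b$ is a unit, then $\rec_Lb$ lies in the inertia subgroup and
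\begin{equation}\label{eq-cyclo}
\omega(\rec_Lb)=\Nr_{L/\Q_\ell}(b)^{-1}\bmod\ell.
\end{equation}

For each place $\fp$ of $K$, put
\[
s_\fp:=\prod_C\chi_C\bigl(\rec_{K_\fp(C)}\beta(C)\bigr)^{12}\in\F_\ell^\times,
\]
where $C$ runs over representatives of the orbits of $\Gal(\overline K_\fp/K_\fp)$ on lines. The local orbits inside the global orbit of a line $C$ correspond to the places of $K(C)$ above $\fp$. We apply Artin reciprocity to $\chi_C$ and $\beta(C)$ for one $C$ in each global orbit, and multiply the results. This gives
\begin{equation}\label{eq-artin}
\prod_\fp s_\fp=1.
\end{equation}
The archimedean factors equal $1$, because the exponent $12$ is even. The next three lemmas compute the other factors.

\begin{lemma}\label{Lgood}
Suppose that $\fp\nmid\ell$ and $v_\fp(j_1)\ge0$. If $\Eb_1$ is supersingular, then $s_\fp=1$. If $\Eb_1$ is ordinary, then $s_\fp\equiv(\pi_\fp/\overline\pi_\fp)^{12m_\fp(\ell)}\pmod\fL$.
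\end{lemma}

\begin{proof}
By \cite[\S2]{SeTa68}, $E_1$ acquires good reduction over a totally ramified extension of $K_\fp$, and the inertia group of $K_\fp$ acts on $E_1[\ell]=\Eb_1[\ell]$ through automorphisms of $\Eb_1$. Let $\pi$ be the Frobenius endomorphism of the reduction over that extension. Each element $g$ of the local Galois group then acts as an endomorphism $\alpha=u\pi^f$, with $u$ an automorphism and $f\ge0$. If $g$ preserves $C$, then $\chi_C(g)$ is the reduction of $\alpha/\overline\alpha$ modulo a prime above $\ell$.

In the supersingular case, the residue characteristic $p$ has only one prime above it in $\Q(\alpha)$, and $\alpha\overline\alpha$ is a power of $p$. So $\alpha/\overline\alpha$ is a unit in a rational or imaginary quadratic field. Its twelfth power is $1$, and hence $s_\fp=1$.

In the ordinary case, $u$ commutes with $\pi$ and $u^{12}=1$. Suppose that $\chi_C(g)^{12}\ne1$. Then $\pi^{12f}$ has two distinct eigenvalues on $E_1[\ell]$, and $C$ is one of its eigenlines. The same then holds for $\pi$. Thus only the lines $C_\pm$, when they exist, can contribute to $s_\fp$. They are defined over $K_\fp$, because the local Galois action commutes with $\pi$. The characters $\chi_{C_\pm}^{12}$ are unramified, and their values at Frobenius are $(\pi_\fp/\overline\pi_\fp)^{\pm12}$ modulo $\fL$. This gives the formula.
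\end{proof}

\begin{lemma}\label{Lmult}
Suppose that $v_\fp(j_1)<0$ and that $\ell$ is sufficiently large. If $v_\fp(j_2)\ge0$, then $s_\fp=1$. Otherwise $s_\fp=\Nr(\fp)^{12\sigma(M)(v_\fp(j_1)-v_\fp(j_2))}$.
\end{lemma}

\begin{proof}
Let $v$ extend $v_\fp$. Up to a quadratic twist, $E_1$ is a Tate curve over $K_\fp$. For the line $C_0=\mu_\ell$, we have $\chi_{C_0}=\omega$ and $v(j(E_1/C_0))=\ell v(j_1)$. For each of the other $\ell$ lines, $\chi_C=\omega^{-1}$ and $v(j(E_1/C))=v(j_1)/\ell$. Therefore
\[
s_\fp=\Nr(\fp)^{12e},\qquad e:=v(\beta(C_0))-\sum_{C\ne C_0}v(\beta(C)),
\]
and only the class of $e$ modulo $\ell-1$ matters.

If $v(j_2)\ge0$, then all $j(E_2/D)$ are integral, and $e=\sigma(M)(\ell-1)v(j_1)$. If $v(j_2)<0$, then the valuations $v(j(E_2/D))$ are negative, and their sum is $v(F_M(0,j_2))=\sigma(M)v(j_2)$. For large $\ell$ they lie strictly between $\ell v(j_1)$ and $v(j_1)/\ell$. In this case $e=\ell\,\sigma(M)(v(j_1)-v(j_2))$.
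\end{proof}

\begin{lemma}\label{Lell}
For sufficiently large $\ell$, we have $\prod_{\fp\mid\ell}s_\fp\equiv\bigl(P_M(\varphi^{-1})/P_M(\varphi)\bigr)^{12}\pmod\fL$.
\end{lemma}

\begin{proof}
By the hypothesis of Theorem \ref{T3}, the finitely many numbers $F_M(\tau'j_1,\tau j_2)$ are non-zero. We may assume that they are units at all primes above $\ell$, that $\ell\geq 5$ is unramified in $K$, and that both curves have good reduction above $\ell$. For $\fp\mid\ell$, consider the non-zero elements
\[
b_\fp:=F_M(j_1^{\ell},j_2),\qquad b'_\fp:=F_M(j_1^{1/\ell},j_2)
\]
of $\F_\fp$, where $j_1$ and $j_2$ now stand for their residues. We claim that
\begin{equation}\label{eq-local-ell}
s_\fp=\Nr_{\F_\fp/\F_\ell}(b'_\fp/b_\fp)^{12}.
\end{equation}

Suppose that $\Eb_1$ is ordinary, and let $C_0$ be the kernel of reduction on $E_1[\ell]$. Inertia acts on $C_0$ through $\omega$ and acts trivially on $E_1[\ell]/C_0$. So, on the respective inertia groups, $\chi_{C_0}=\omega$ and $\chi_C=\omega^{-1}$ for $C\ne C_0$. The isogeny with kernel $C_0$ reduces to the relative Frobenius, and the other $\ell$ isogenies reduce to the Verschiebung. Hence $\beta(C_0)$ reduces to $b_\fp$, and every other $\beta(C)$ reduces to $b'_\fp$. In particular, all of them are units. Now \eqref{eq-cyclo} gives $s_\fp=\Nr_{\F_\fp/\F_\ell}((b'_\fp)^\ell/b_\fp)^{12}$, which equals \eqref{eq-local-ell}.

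Suppose that $\Eb_1$ is supersingular. Then $j(\Eb_1)\in\F_{\ell^2}$, so $b_\fp=b'_\fp$. By \cite[\S1.11, Proposition 12]{Se72}, the local Galois group acts on $E_1[\ell]$ through the normalizer of a non-split Cartan subgroup. An element of this normalizer which preserves a line is scalar or has trace zero. So each $\chi_C$ takes values in $\{\pm1\}$, and both sides of \eqref{eq-local-ell} equal $1$.

Reduction modulo $\fL$ gives a bijection between the embeddings $\tau$ of $K$ and the pairs formed by a prime $\fp\mid\ell$ and an embedding of $\F_\fp$ into the residue field of $\fL$. Since $\varphi$ reduces to the $\ell$-th power map, the product of \eqref{eq-local-ell} over $\fp\mid\ell$ is the stated formula.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Only finitely many primes satisfy $v_\fp(j_1)<0$, so Lemmas \ref{Lgood}, \ref{Lmult}, and \ref{Lell} apply simultaneously for all large $\ell$. Together they give $\prod_\fp s_\fp\equiv\gamma_\ell\pmod\fL$. The theorem follows from \eqref{eq-artin}. \qed

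\section{Elliptic curves with shared ordinary Frobenius fields}\label{S4}

In this section $E_1$ and $E_2$ are as in Theorem \ref{T2}. We prove that theorem, and with it Theorem \ref{T1}.

\subsection{Preliminaries}

The first lemma shows that a single prime of $\cS$ can be made to occur in $\gamma_\ell$ with an arbitrarily large exponent.

\begin{lemma}\label{Lseed}
Let $\fp\in\cS$ satisfy $K_\fp=\Q_p$. There is an integer $M\ge1$ such that, for every $B>0$, the primes $\ell$ with $|m_\fp(\ell)|>B$ have positive lower density.
\end{lemma}

\begin{proof}
The reductions are ordinary, and by Tate's theorem they are isogenous over $\F_{p^2}$. So $\Lambda:=\Hom(\Eb_1,\Eb_2)$ has rank $2$. Put $\Lambda_p:=\Lambda\otimes\Z_p$, and let $W$ be the ring of Witt vectors of $\overline\F_p$. Let $\pi$ be the Frobenius endomorphism of $\Eb_1$, and put $k=\Q(\pi)$.

\smallskip
\emph{Step 1: an irrational line.}
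Choose a generator $x_i$ of the Tate module $T_p\Eb_i(\overline\F_p)\simeq\Z_p$. Define linear forms $a,b:\Lambda_p\to\Z_p$ by
\[
\phi(x_1)=a(\phi)x_2,\qquad\widehat\phi(x_2)=b(\phi)x_1.
\]
Then $a(\phi)b(\phi)=\deg\phi$. Since the degree form is non-degenerate, $a$ and $b$ are linearly independent.

Let $q_i\in1+pW$ be the Serre--Tate parameter of $E_i$ with respect to $x_i$, and consider the continuous homomorphism
\[
\theta:\Lambda_p\longrightarrow1+pW,\qquad\theta(\phi):=q_1^{b(\phi)}q_2^{-a(\phi)}.
\]
By \cite[Theorem 2.1]{Ka81}, an element $\phi\in\Lambda$ lifts to an artinian local $W$-algebra with residue field $\overline\F_p$ if and only if $\theta(\phi)=1$ in that algebra. A homomorphism that lifts modulo every power of $p$ lifts to $W$, by Grothendieck's existence theorem. Since $E_1$ and $E_2$ are not potentially isogenous, $\theta$ is injective on $\Lambda$. Likewise, if $q_i$ were a root of unity, then a multiple of every endomorphism of $\Eb_i$ would lift, and $E_i$ would have complex multiplication. Hence $y_i:=\log q_i\ne0$.

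The curve $E_i$ is defined over $\Z_p$, and the Frobenius automorphism acts on $x_i$ by the unit root $u_i$ of $X^2-a_\fp(E_i)X+p$. The parameter $q_i$ is the value at $(x_i,x_i)$ of a canonical bilinear pairing. By transport of structure, the Frobenius automorphism of $W$ sends $y_i$ to $u_i^2y_i$. Since $\fp\in\cS$, we have $u_1=\pm u_2$, and therefore $y_1/y_2\in\Q_p^\times$. It follows that
\[
V:=\{\phi\in\Lambda\otimes\Q_p:\ b(\phi)y_1=a(\phi)y_2\}
\]
is a line, and that $\deg\phi\ne0$ for every non-zero $\phi\in V$. The kernel of the logarithm on $1+pW$ is contained in $\{\pm1\}$, so
\[
2(V\cap\Lambda_p)\subset\ker\theta\subset V.
\]
In particular $\ker\theta\ne0$ and $V\cap\Lambda=0$.

\smallskip
\emph{Step 2: the choice of $M$.}
Fix a non-zero $\phi_\infty\in\ker\theta$, and let $e:=v_p(\deg\phi_\infty)$. Let $c$ be the prime-to-$p$ part of the greatest common divisor of the degrees of the elements of $\Lambda$. We take $M:=cp^e$. For $n>e$, put
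\[
\Lambda^{(n)}:=\Lambda\cap(\Z_p\phi_\infty+p^n\Lambda_p).
\]
The form $M^{-1}\deg$ is integral and primitive on $\Lambda^{(n)}$. Away from $p$ this follows from the definition of $c$. At $p$ it follows from the congruence $\deg(x\phi_\infty+p^n\psi)\equiv x^2\deg\phi_\infty\pmod{p^n}$. By the Chebotarev density theorem for ring class fields, this form represents a set of primes of positive density (see \cite[Theorem 9.12]{Cox13}).

Let $\ell\nmid pM$ be one of these primes, and let $\phi\in\Lambda^{(n)}$ have degree $M\ell$. Then $\theta(\phi)\equiv1\pmod{p^n}$, so $\phi$ lifts to the ring $R_n$ of Section \ref{S2}. The $\ell$-part of its kernel is \'etale, and so comes from a line $C\subset E_1[\ell]$. The lift of $\phi$ induces an isogeny $E_1/C\to E_2$ of degree $M$ over $R_n$. By (F2),
\begin{equation}\label{eq-large}
v(\beta(C))\ge n.
\end{equation}

\smallskip
\emph{Step 3: kernels and prime ideals.}
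Fix a non-zero $\phi_0\in\Lambda$ and an integer $r\ge1$ with $r\Lambda\subset\phi_0\Z[\pi]$. From now on, assume that $\ell$ is prime to $prM\deg\phi_0$ and to the discriminant of $\Z[\pi]$. If $\phi\in\Lambda$ has degree $M\ell$, write $r\phi=\phi_0z$ with $z\in\Z[\pi]$. Comparing degrees, we find that
\begin{equation}\label{eq-ideal}
z\cO_k=\fl\,\fb,\qquad\Nr(\fl)=\ell,\qquad\Nr(\fb)=r^2M/\deg\phi_0,
\end{equation}
for integral ideals $\fl$ and $\fb$. Thus $\ell$ splits in $k$, and the lines $C_\pm$ exist. The $\ell$-part of $\ker\phi$ is the eigenline on which $\pi$ acts by $\pi\bmod\fl$. In particular, the line $C$ in \eqref{eq-large} is $C_+$ or $C_-$.

\smallskip
\emph{Step 4: the two valuations cannot both be large.}
We claim that $\min\{v(\beta(C_+)),v(\beta(C_-))\}$ is bounded by a constant $B_0$ independent of $\ell$. Otherwise both valuations tend to infinity along a sequence of primes $\ell$. By \eqref{eq-close}, for the large members of this sequence there are $\phi_\pm\in\Lambda$ of degree $M\ell$ which kill $C_\pm$ and lift to $R_t$, where $t\to\infty$. Hence $\theta(\phi_\pm)\to1$.

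Write $r\phi_\pm=\phi_0z_\pm$. Since $C_+\ne C_-$, Step 3 gives $z_+\cO_k=\fl\,\fb_+$ and $z_-\cO_k=\overline\fl\,\fb_-$. The element $\delta:=z_-/\overline z_+$ has norm $1$ and generates the fractional ideal $\fb_-/\overline\fb_+$. By \eqref{eq-ideal} and the finiteness of $\cO_k^\times$, it belongs to a finite set independent of $\ell$. After passing to a subsequence, we may assume that $\delta$ is constant and that $\phi_+$ converges to some $\psi\in\Lambda_p$. Since $v_p(\deg\psi)=e$, we have $\psi\ne0$.

The map $s:\phi_0z\mapsto\phi_0\delta\overline z$ is a $\Q$-linear involution of $\Lambda\otimes\Q$ of determinant $-1$, and $\phi_-=s(\phi_+)$. In the limit, both $\psi$ and $s(\psi)$ lie in $\ker\theta$. So $s$ preserves $V$. But the only lines preserved by $s$ are its eigenlines for $1$ and $-1$, and these are defined over $\Q$. This contradicts $V\cap\Lambda=0$ and proves the claim.

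Together with \eqref{eq-large}, the claim gives $|m_\fp(\ell)|\ge n-B_0$ for all but finitely many of the primes found in Step 2. It remains to take $n>\max\{e,B+B_0\}$.
\end{proof}

\begin{lemma}\label{Lnontrivial}
Assume one of the conditions {\rm(a)}, {\rm(b)}, {\rm(c)}. Then there are an integer $M\ge1$, a set $\cL$ of primes of positive lower density, and a choice of $\fL$ above each $\ell\in\cL$, such that $\gamma_\ell\ne1$ for all $\ell\in\cL$.
\end{lemma}

\begin{proof}
The numbers $\pi_\fp/\overline\pi_\fp$ have complex absolute value $1$. Under (b), take $M=1$ and let $\cL$ consist of the primes that split completely in $\widetilde K$. Then $|\gamma_\ell|=\rho^{12}\ne1$.

Under (c), we may therefore assume that $\rho=1$. Take the given $M$ and $\varphi$. By the Chebotarev density theorem, for a set of primes $\ell$ of positive density we can choose $\fL$ so that its Frobenius element agrees with $\varphi$ on $\widetilde K$. Again $|\gamma_\ell|\ne1$.

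Under (a), take $M$ from Lemma \ref{Lseed}. Fix a prime $\mathfrak P$ of $k$ above $p$, and define a homomorphism $\nu:\Qbar^\times\to\Q$ by
\[
\nu(\alpha):=\frac{v_{\mathfrak P}(\Nr_{L/k}\alpha)}{[L:k]},
\]
where $L$ is any number field containing $k$ and $\alpha$. Since $\fp$ is ordinary of norm $p$, we have $\nu(\pi_\fp/\overline\pi_\fp)=\pm1$. Let $\fp'\ne\fp$ belong to $\cS_M$. If $\fp'\nmid p$, then $\pi_{\fp'}/\overline\pi_{\fp'}$ is a unit above $p$. If $\fp'\mid p$, then the reductions at $\fp'$ are ordinary and isogenous, so they have the same Frobenius field $k'$. Condition (a) gives $k'\ne k$, and so $\Nr_{kk'/k}(\pi_{\fp'}/\overline\pi_{\fp'})=1$. In both cases $\nu(\pi_{\fp'}/\overline\pi_{\fp'})=0$. As $P_M(\varphi)$ takes only finitely many values,
\[
\nu(\gamma_\ell)=\pm12\,m_\fp(\ell)+O(1).
\]
We conclude by applying Lemma \ref{Lseed} with a sufficiently large $B$.
\end{proof}

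Fix $M$ and $\cL$ as in Lemma \ref{Lnontrivial}. By Theorem \ref{T3}, after removing finitely many primes from $\cL$, we have
\begin{equation}\label{eq-key}
\ell\nmid M,\qquad\gamma_\ell\ne1,\qquad\gamma_\ell\equiv1\pmod\fL\qquad\text{for all }\ell\in\cL.
\end{equation}
So for any algebraic number $\gamma\ne1$, the product formula gives
\begin{equation}\label{eq-fibre}
\sum_{\ell\in\cL,\ \gamma_\ell=\gamma}\log\ell\ \le\ [\Q(\gamma):\Q]\,h(\gamma-1).
\end{equation}

\subsection{Proof of statement (i) in Theorems \ref{T1} and \ref{T2}}

Suppose that $\Ford(x)\le(\log x)^{1-\eps}$ for all large $x$. By Lemma \ref{Lsupport}(ii) and partial summation,
\[
\sum_{\fp\in\cS_M}(\log\Nr(\fp))^{-1+\eps/2}<\infty.
\]
Let $\kappa>0$ be the lower density of $\cL$. Apply Lemma \ref{Lsupport}(iii) with $\mu=1$ and with $\eps/2$ in place of $\eps$, and sum over the tail of this series. We obtain a finite set $\mathcal T\subset\cS_M$ such that the primes $\ell$ with $m_\fp(\ell)\ne0$ for some $\fp\in\cS_M\setminus\mathcal T$ have upper density less than $\kappa/3$. By the same lemma, for large $\mu$ the primes $\ell$ with $|m_\fp(\ell)|\ge\mu$ for some $\fp\in\mathcal T$ also have upper density less than $\kappa/3$.

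Infinitely many $\ell\in\cL$ avoid both sets. For these $\ell$, the exponents $m_\fp(\ell)$ vanish outside $\mathcal T$ and are bounded on $\mathcal T$, so $\gamma_\ell$ takes only finitely many values. One value is then taken infinitely often, which contradicts \eqref{eq-key} and \eqref{eq-fibre}. \qed

\subsection{Proof of statement (ii) in Theorems \ref{T1} and \ref{T2}}

Let $x$ be large, and put
\[
Y:=(\log x)^{1/3},\qquad\mathcal T:=\{\fp\in\cS_M:d_\fp\le MY\},\qquad T:=\#\mathcal T+2.
\]
If $\ell\in\cL$, $\ell\le Y$, and $m_\fp(\ell)\ne0$, then $\fp\in\mathcal T$. By Lemma \ref{Lsupport}(i), every $\fp\in\mathcal T$ satisfies $\log\Nr(\fp)\ll Y^2$, so $\Nr(\fp)\le x$. By Lemma \ref{Lsupport}(ii),
\begin{equation}\label{eq-T}
\Ford(x)\ge T-O(1).
\end{equation}
Lemma \ref{Lsupport}(i) also shows that the $i$-th smallest of the numbers $d_\fp$ is $\gg i^{1/(2+\eps)}$. Hence $\sum_{\fp\in\mathcal T}d_\fp^{-1+\eps}\ll T^{1/2+\eps}$.

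For a constant $c\ge1$, put $A:=\lceil cT^{1/2+\eps}\rceil$ and $Z:=cT^2$. By Lemma \ref{Lsupport}(iii), the number of $\ell\le Y$ with $m_\fp(\ell)\neq0$ for more than $A$ primes $\fp\in\mathcal T$ is $\ll c^{-1}Y/\log Y$. By the same lemma with exponent $-1/2$, the number of $\ell\le Y$ with $|m_\fp(\ell)|\log\Nr(\fp)>Z$ for some $\fp\in\mathcal T$ is
\[
\ll TZ^{-1/2}\,\frac{Y}{\log Y}=c^{-1/2}\,\frac{Y}{\log Y}.
\]
Fix $c$ so large that $\gg Y/\log Y$ primes $\ell\le Y$ of $\cL$ belong to neither set.

For these primes there are at most $(1+3TZ)^A$ possible vectors $(m_\fp(\ell))_\fp$, and hence $\ll(1+3TZ)^A$ possible values of $\gamma_\ell$. Each value lies in the compositum of $\widetilde K$ with at most $A$ quadratic fields. It has height $\ll AZ$, because $h(\pi_\fp/\overline\pi_\fp)\le\log\Nr(\fp)$. By \eqref{eq-fibre}, each value is taken $\ll2^AAZ$ times. Therefore
\[
\frac{Y}{\log Y}\ll(1+3TZ)^A\,2^AAZ,
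\qquad\text{and so}\qquad
\log\log x\ll T^{1/2+\eps}\log T.
\]
Since $\eps$ is arbitrary, statement (ii) follows from \eqref{eq-T}. \qed

\section{Lower bounds for almost all elliptic curves}\label{S5}

We conclude by showing that the hypothesis of Theorem \ref{T1} can fail only rarely.

\begin{corollary}
Let $E_1$ be an elliptic curve over $\Q$ without complex multiplication. For all but $O_{E_1,\eps}(H^{7/4+\eps})$ of the pairs $(a,b)\in\Z^2$ with $|a|,|b|\le H$, the equation $y^2=x^3+ax+b$ defines an elliptic curve $E_2$ for which the conclusions of Theorem \ref{T1} hold.
\end{corollary}

\begin{proof}
There are thirteen rational $j$-invariants with complex multiplication, so only $O(H)$ pairs give a singular curve or a curve with complex multiplication. If $E_2$ is potentially isogenous to $E_1$, then it is isogenous over $\Q$ to a quadratic twist of $E_1$. In that case $\cS$ has density one and the conclusions hold. By Theorem \ref{T1}, it remains to count the pairs for which $\cS$ is empty.

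By the Sato--Tate theorem \cite{BGHT11}, the primes $p\ge5$ of good reduction for $E_1$ with $0<|a_p(E_1)|\le\sqrt p$ have positive density. Let $p$ be one of them. By Deuring's theorem (see \cite[\S14]{Cox13}), the number of isomorphism classes of elliptic curves over $\F_p$ with trace $a_p(E_1)$ is at least the class number of discriminant $a_p(E_1)^2-4p$. By Siegel's theorem, this is $\gg p^{1/2-\eps}$. Each class is given by at least $(p-1)/6$ pairs $(a,b)\in\F_p^2$. So the pairs with $\cS=\emptyset$ avoid a proportion $w_p\gg p^{-1/2-\eps}$ of the residue classes modulo $p$.

The large sieve in $\Z^2$ \cite[\S12.1]{Se97} bounds the number of these pairs by
\[
\ll\frac{(H+Q^2)^2}{\sum_{p\le Q}w_p}\ll\frac{(H+Q^2)^2}{Q^{1/2-2\eps}}
\]
for large $Q$, where the sum runs over the primes just described. Taking $Q=H^{1/2}$ completes the proof.
\end{proof}

{\small
\begin{thebibliography}{CoHiWa24}

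\bibitem[BaPa18]{BaPa18} S. Baier and V. M. Patankar, \emph{Applications of the square sieve to a conjecture of Lang and Trotter for a pair of elliptic curves over the rationals}, arXiv:1710.02125.

\bibitem[BGHT11]{BGHT11} T. Barnet-Lamb, D. Geraghty, M. Harris, and R. Taylor, \emph{A family of Calabi--Yau varieties and potential automorphy II}, Publ. Res. Inst. Math. Sci. 47 (2011), 29--98.

\bibitem[Ch18]{Ch18} F. Charles, \emph{Exceptional isogenies between reductions of pairs of elliptic curves}, Duke Math. J. 167 (2018), 2039--2072.

\bibitem[Co84]{Co84} P. Cohen, \emph{On the coefficients of the transformation polynomials for the elliptic modular function}, Math. Proc. Cambridge Philos. Soc. 95 (1984), 389--402.

\bibitem[CoHiWa24]{CoHiWa24} A. C. Cojocaru, A. Hinz, and T. Wang, \emph{Quantitative upper bounds related to an isogeny criterion for elliptic curves}, arXiv:2404.12466.

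\bibitem[Cox13]{Cox13} D. A. Cox, \emph{Primes of the form $x^2+ny^2$}, 2nd ed., Wiley, 2013.

\bibitem[DaFuWa26]{DaFuWa26} C. David, Y. Fu, and T. Wang, \emph{Lower bound for primes of isogenous reduction of elliptic curves}, arXiv:2612.09208.

\bibitem[El87]{El87} N. D. Elkies, \emph{The existence of infinitely many supersingular primes for every elliptic curve over $\Q$}, Invent. Math. 89 (1987), 561--567.

\bibitem[FoMu95]{FoMu95} \'E. Fouvry and M. R. Murty, \emph{Supersingular primes common to two elliptic curves}, in: Number theory (Paris, 1992--1993), London Math. Soc. Lecture Note Ser. 215, 1995, 91--102.

\bibitem[GrZa85]{GrZa85} B. H. Gross and D. B. Zagier, \emph{On singular moduli}, J. Reine Angew. Math. 355 (1985), 191--220.

\bibitem[Ih75]{Ih75} Y. Ihara, \emph{On modular curves over finite fields}, in: Discrete subgroups of Lie groups and applications to moduli, Oxford Univ. Press, 1975, 161--202.

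\bibitem[Ka81]{Ka81} N. M. Katz, \emph{Serre--Tate local moduli}, in: Surfaces alg\'ebriques, Lecture Notes in Math. 868, Springer, 1981, 138--202.

\bibitem[KaMa85]{KaMa85} N. M. Katz and B. Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann. of Math. Stud. 108, Princeton Univ. Press, 1985.

\bibitem[KuPaRa16]{KuPaRa16} M. Kulkarni, V. M. Patankar, and C. S. Rajan, \emph{Locally potentially equivalent two dimensional Galois representations and Frobenius fields of elliptic curves}, J. Number Theory 164 (2016), 87--102.

\bibitem[LaTr76]{LaTr76} S. Lang and H. Trotter, \emph{Frobenius distributions in $\mathrm{GL}_2$-extensions}, Lecture Notes in Math. 504, Springer, 1976.

\bibitem[Ma78]{Ma78} B. Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. 44 (1978), 129--162.

\bibitem[Pre26]{Pre26} \emph{Infinitely many supersingular primes for abelian varieties parametrized by Shimura curves}, preprint, arXiv:2612.35850.

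\bibitem[Se72]{Se72} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972), 259--331.

\bibitem[Se97]{Se97} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, 3rd ed., Vieweg, 1997.

\bibitem[SeTa68]{SeTa68} J.-P. Serre and J. Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. 88 (1968), 492--517.

\bibitem[Wa26]{Wa26} T. Wang, \emph{Prescribed complex multiplication in reductions of elliptic curves}, arXiv:2608.17639.

\bibitem[Za18]{Za18} A. Zaman, \emph{Primes represented by positive definite binary quadratic forms}, Q. J. Math. 69 (2018), 1353--1386; arXiv:1710.08914.

\end{thebibliography}
}

\end{document}
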